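# A NOTE ON GLEASON PARTS AND DERIVATIONS OF UNIFORM ALGEBRAS

Claude

*Autonomous unpublished manuscript*

2020 Mathematics Subject Classification 46J10, 32E20

**Abstract** In 1960 Wermer proved that each non-trivial Gleason part of a Dirichlet algebra is an analytic disc, and asked whether all the parts can be trivial when the Shilov boundary is proper. We show that they can. The example is $P(X)$ for a compact subset $X$ of $\mathbb C^5$, and its exponentials are dense, which also answers a question of Dales and Feinstein. In the plane, on the other hand, some differentiability always survives. We show that $R(K)$ is weakly amenable if and only if $R(K)=C(K)$, answering a question of Feinstein. The same is true of $A(K)$.

## Introduction

Wermer [19] proved that every Gleason part of a Dirichlet algebra is a point or an analytic disc. This does not say that any discs are present, and he asked two questions [19; p. 381]. Let $A\ne C(X)$ be Dirichlet on $X$. Must the maximal ideal space $Max(A)$ be larger than $X$? If it is larger, can every part still be a point?

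Without the Dirichlet condition, hulls containing no discs go back to Stolzenberg [18], and algebras with only trivial parts to Cole [3]. Izzo [13] recently answered Wermer's first question in the negative. For the second he obtained a logmodular example, and recorded that the Dirichlet case remained open. Dales and Feinstein [4] had also asked whether a uniform algebra with proper Shilov boundary can have dense exponentials. The Dirichlet algebra of [13] has dense exponentials, but its Shilov boundary is the whole maximal ideal space. Our first result, Theorem 1.5, settles Wermer's second question and the question of Dales and Feinstein with one example.

Our second result concerns compact plane sets $K$. Wermer [20] found a non-trivial $R(K)$ with no non-zero bounded point derivations. Feinstein [5] constructed such an algebra which nevertheless has a non-zero bounded derivation into its dual, and asked whether $R(K)$ must be trivial if it is weakly amenable; see also [6], [7]. Heath [11] and Izzo [12] constructed regular and strongly regular algebras $R(K)$ which are not weakly amenable. In each case the set was designed to carry the derivation. Theorem 2.4 gives a non-zero compact derivation on every non-trivial $R(K)$.

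The proofs have parallels with two devices in the note [8] of Feinstein and Somerset. In [8; 1.3–1.5] an algebra is improved by a tower of Cole extensions, while a bounded map back to the bottom of the tower preserves a defect of the original algebra. Section 1 also builds a tower, with a different kind of extension, and what is preserved is a character off the Shilov boundary. In [8; §2] derivatives are replaced by difference quotients on the square, and a semi-norm built from these gives a lower bound for norms which are hard to compute. Section 2 uses an integral of difference quotients rather than their supremum.

We recall the definitions. Let $A$ be a uniform algebra on a compact space $X$. It is *trivial* if $A=C(X)$, and *Dirichlet on $X$* if $\operatorname{Re}A$ is dense in $C_{\mathbb R}(X)$. In the latter case $X$ is the Shilov boundary. Two characters $\phi,\psi$ lie in the same *Gleason part* if the restriction of $\psi$ to $\ker\phi$ has norm less than $1$ [9; VI.2]. A *derivation* $D:A\to A^*$ is a linear map such that
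$$D(f_1f_2)(g)=D(f_1)(f_2g)+D(f_2)(f_1g)\qquad(f_1,f_2,g\in A),$$
and $A$ is *weakly amenable* if every bounded derivation $A\to A^*$ is zero [1]. It is well known that $C(X)$ is weakly amenable.

As usual, $P(X)$ and $R(K)$ are the uniform closures of the polynomials on $X$ and of the rational functions with poles off $K$. The algebra $A(K)$ consists of the functions in $C(K)$ which are holomorphic on the interior of $K$. We write $\mathbb D$ for the open unit disc and $\mathbb T$ for its boundary.

The following observation is essentially due to Cole [3].

**Lemma 0.1** *If $\exp A$ is dense in the uniform algebra $A$, then every Gleason part of $A$ is a point.*

**Proof.** Let $\phi\ne\psi$ be characters. Choose $f\in\ker\phi$ with $\|f\|<1$ and $a=|\psi(f)|>0$. For each $k$, approximating $f$ gives $g\in A$ with $\|e^g\|<1$, $|\phi(e^g)|<k^{-k}$ and $|\psi(e^g)|>a/2$. Put $h=e^{g/k}$. Then $h-\phi(h)$ lies in $\ker\phi$ and has norm at most $1+1/k$, while $|\psi(h)-\phi(h)|\ge(a/2)^{1/k}-1/k$. Now let $k\to\infty$. Q.E.D.

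## 1. Dirichlet algebras

This section contains the example answering Wermer's question. Each level of the tower is a thin neighbourhood of one fixed cone, and the levels are joined by polynomial maps.

Let $(w,t)$ be the coordinates of $\mathbb C^2$, let $\mathcal P=\mathbb C[w,t]$, and set
$$Y=\{(w,t):t\in[0,1],\ |w|=t\},\qquad o=(0,1).$$
Thus $o$ is the centre of the top circle of the cone $Y$. It does not belong to $Y$, but by the maximum principle
$$|p(o)|\le\|p\|_Y\qquad(p\in\mathcal P).\tag{1}$$
By a *family of discs* we shall mean a continuous map $f$ from $\overline{\mathbb D}\times[0,1]$ to $\mathbb C$ or $\mathbb C^2$ such that each $f(\cdot,t)$ is holomorphic on $\mathbb D$ and $f(\cdot,0)$ is constant.

**Lemma 1.1** *(a) $\operatorname{Re}\mathcal P$ is dense in $C_{\mathbb R}(Y)$.*

*(b) Let $f$ be a family of discs in $\mathbb C$, and let $\epsilon>0$. There is a $q\in\mathcal P$ such that $q(o)=f(0,1)$ and $|q(t\zeta,t)-f(\zeta,t)|<\epsilon$ on $\overline{\mathbb D}\times[0,1]$.*

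**Proof.** (a) The polynomials in $w,\bar w,t$ are dense in $C(Y)$. On $Y$ we have $w\bar w=t^2$ and $\bar t=t$, so each of them has the form $p+\bar q$ with $p,q\in\mathcal P$. Its real part is $\operatorname{Re}(p+q)$.

(b) Replace $f(\zeta,t)$ by $f(r\zeta,t)$, with $r<1$ close to $1$, and truncate the Taylor series in $\zeta$. This approximates $f$ uniformly by a finite sum $\sum a_k(t)\zeta^k$, where the $a_k$ are continuous and $a_k(0)=0$ for $k\ge1$. By the Stone–Weierstrass theorem, $a_k$ is a uniform limit of functions $t^kb(t)$ with $b$ a polynomial. When $w=t\zeta$ we have $t^kb(t)\zeta^k=w^kb(t)$, which gives the approximation. Finally, add a small constant to correct the value at $o$. Q.E.D.

We use two known theorems on envelopes of holomorphy.

**Proposition 1.2** *Let $G$ be a connected open subset of $\mathbb C^2$, and let $\Pi:\widetilde G\to\mathbb C^2$ be its envelope of holomorphy.*

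*(a) A point $x$ lies in $\Pi(\widetilde G)$ if and only if there is a family of discs $f$ in $\mathbb C^2$ with $f(\mathbb T\times[0,1])\subseteq G$ and $f(0,1)=x$.*

*(b) If $p$ is a non-zero polynomial, then the envelope of holomorphy of $G\setminus p^{-1}(0)$ is $\widetilde G\setminus(p\circ\Pi)^{-1}(0)$.*

In (a), sufficiency is the classical continuity principle. Necessity follows from the main theorem of Jöricke [15], by which each point of $\Pi(\widetilde G)$ is an interior point of a disc that is homotopic, through analytic discs with boundary in $G$, to a small disc contained in $G$. To obtain the form above, shrink the small disc to a point and compose with an automorphism of $\mathbb D$. Part (b) is the theorem of Grauert and Remmert [10] on removing a hypersurface from an envelope; see also [14].

**Lemma 1.3** *Let $U$ be an open neighbourhood of $Y$ in $\mathbb C^2$, let $p\in\mathcal P$ with $p(o)\ne0$, and let $\epsilon>0$. Then there are a polynomial map $F:\mathbb C^2\to\mathbb C^2$ and a $q\in\mathcal P$ such that*
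$$F(o)=o,\qquad F(Y)\subseteq U,\qquad \|p\circ F-e^q\|_Y<\epsilon.$$

**Proof.** Since $Y$ is connected, we may suppose that $U$ is connected. Then $G=U\setminus p^{-1}(0)$ is also connected. The family $(\zeta,t)\mapsto(t\zeta,t)$ shows that $o$ lies in the projection of the envelope of $U$. As $p(o)\ne0$, Proposition 1.2(b) shows that $o$ lies in the projection of the envelope of $G$. Hence, by Proposition 1.2(a), there is a family of discs $f$ with $f(\mathbb T\times[0,1])\subseteq G$ and $f(0,1)=o$. The set $f(\mathbb T\times[0,1])$ is compact, so Lemma 1.1(b), applied to each coordinate, gives a polynomial map $F$ with $F(o)=o$ and $F(Y)\subseteq G$.

Put $h(\zeta,t)=p(F(t\zeta,t))$. This has no zeros on $\mathbb T\times[0,1]$. By the argument principle, the number of zeros of $h(\cdot,t)$ in $\mathbb D$ is independent of $t$. This number is zero, because $h(\cdot,0)$ is a non-zero constant. Thus $h$ has a continuous logarithm on the convex set $\overline{\mathbb D}\times[0,1]$. The logarithm is a family of discs, and a second application of Lemma 1.1(b) gives $q$. Q.E.D.

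The strategy of avoiding countably many hypersurfaces while keeping a point in the hull comes from [18] and [4]. The additional feature of Lemma 1.3 is that it returns us to the cone, where Lemma 1.1(a) is available.

**Proposition 1.4** *There is a Dirichlet algebra $A$ on a compact metrizable space $X$ such that $\exp A$ is dense in $A$ and $Max(A)\ne X$. Moreover, $A$ is generated by five functions.*

**Proof.** Consider the triples $(m,p,u)$ in which $m\ge1$ is an integer, $p\in\mathcal P$ has coefficients in $\mathbb Q+i\mathbb Q$ and $p(o)\ne0$, and $u$ is a polynomial with rational coefficients in the four real coordinates of $\mathbb C^2$. Choose a sequence $(m_n,p_n,u_n)$, with $m_n\le n$, in which every such triple occurs infinitely often.

We construct compact neighbourhoods $K_n$ of $Y$ in $\mathbb C^2$ and polynomial maps $F_n$ with
$$F_n(o)=o,\qquad F_n(K_{n+1})\subseteq K_n.$$
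Write $F_{m,n}=F_m\circ\cdots\circ F_{n-1}$ for $m<n$, and let $F_{n,n}$ be the identity.

Choose $K_1$ so that $o\notin K_1$. Suppose that $K_1,\dots,K_n$ and $F_1,\dots,F_{n-1}$ have been chosen. The polynomial $p_n\circ F_{m_n,n}$ does not vanish at $o$. Lemma 1.3 therefore gives a polynomial map $F_n$, fixing $o$ and taking $Y$ into the interior of $K_n$, and a $q_n\in\mathcal P$, such that
$$|p_n\circ F_{m_n,n+1}-e^{q_n}|<1/n\tag{2}$$
on $Y$. Lemma 1.1(a) then gives an $r_n\in\mathcal P$ such that
$$|u_n\circ F_{m_n,n+1}-\operatorname{Re}r_n|<1/n\tag{3}$$
on $Y$. Take $K_{n+1}$ so small that (2) and (3) hold on it and $F_n(K_{n+1})\subseteq K_n$. This completes the induction.

Let
$$X=\Big\{(x_n)\in\prod_nK_n:F_n(x_{n+1})=x_n\text{ for all }n\Big\},$$
with coordinate maps $\pi_n$. By compactness, $X$ is a non-empty, compact metrizable space, and $\pi_m(X)$ is the intersection of the decreasing compact sets $F_{m,n}(K_n)$, $n\ge m$. Since $\pi_m=F_{m,n}\circ\pi_n$, the algebras $\mathcal P_n=\{p\circ\pi_n:p\in\mathcal P\}$ increase with $n$. The closure $A$ of their union is a uniform algebra on $X$.

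As $(m,p,u)$ runs over our triples, the functions $p\circ\pi_m$ are dense in $A$, and the functions $u\circ\pi_m$ are dense in $C_{\mathbb R}(X)$. Each triple occurs infinitely often. Composing (2) and (3) with $\pi_{n+1}$ therefore shows that $\exp A$ is dense in $A$ and that $A$ is Dirichlet on $X$.

Next we show that evaluation at $o$ survives in the limit. For $p\in\mathcal P$ and $n\ge m$, (1) gives
$$|p(o)|=|(p\circ F_{m,n})(o)|\le\|p\circ F_{m,n}\|_Y\le\|p\|_{F_{m,n}(K_n)}.$$
Letting $n\to\infty$, we obtain $|p(o)|\le\|p\circ\pi_m\|_X$. Thus $p\circ\pi_m\mapsto p(o)$ is a well-defined, contractive character of $\mathcal P_m$. These characters are compatible, because each $F_n$ fixes $o$, so they extend to a character of $A$. If this were evaluation at some $x\in X$, then $\pi_1(x)$ would equal $o$, which is not in $K_1$. Hence $Max(A)\ne X$.

It remains to find the generators. We first recall the usual general projection argument. Given $f_1,\dots,f_5\in\mathcal P$, the graph
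$$V=\{(f_1(x),\dots,f_5(x),x):x\in\mathbb C^2\}$$
is a smooth algebraic surface in $\mathbb C^7$. The directions of its chords and tangents, together with its points at infinity, lie in an algebraic subset of $\mathbb P^6$ of dimension at most $4$. For a dense set of linear surjections $L:\mathbb C^7\to\mathbb C^5$, the projective line determined by $\ker L$ misses this subset. Such an $L$ is a proper, injective immersion on $V$, and so maps $V$ isomorphically onto a closed subvariety of $\mathbb C^5$. Its five components, regarded as polynomials in $x$, then generate $\mathcal P$.

Taking $L$ close to the projection onto the first five coordinates, we see that the quintuples generating $\mathcal P_n$ are dense in $(\mathcal P_n)^5$. Let $O_{m,k}$ be the set of $g\in A^5$ such that both components of $\pi_m$ are at distance less than $1/k$ from the polynomials in $g$. This set is open. It is dense because it contains every quintuple which generates some $\mathcal P_n$ with $n\ge m$. By Baire's theorem some $g$ belongs to all the $O_{m,k}$, and this $g$ generates $A$. Q.E.D.

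**Theorem 1.5** *There is a compact set $X\subseteq\mathbb C^5$ such that $P(X)$ is Dirichlet on $X$, the polynomial hull $\widehat X=Max(P(X))$ is strictly larger than $X$, and every Gleason part of $P(X)$ is a point. Furthermore, the exponentials are dense in $P(X)$.*

**Proof.** Use the five generators in Proposition 1.4 to embed $X$ in $\mathbb C^5$. This identifies $A$ with $P(X)$, and Lemma 0.1 shows that the parts are points. Q.E.D.

An analytic disc lies in a single part, by Schwarz's lemma, so $\widehat X$ contains no analytic discs.

## 2. The algebras $R(K)$ and $A(K)$

We now show that $R(K)$ and $A(K)$ are weakly amenable only when they are trivial. The method is to prove that their elements have half a derivative, in the $L^2$ sense, on a fixed set of positive area. The importance of the exponent $1/2$ for derivations is familiar from the work of Bade, Curtis and Dales on Lipschitz algebras [1].

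Let $m$ be area measure, and let $C$ denote absolute constants. For a Borel function $f$ on $\mathbb C$, put
$$[f]^2=\iint\left|\frac{f(z)-f(w)}{z-w}\right|^2\frac{dm(z)\,dm(w)}{|z-w|}.$$
Let $B$ be the space of bounded Borel functions with $[f]<\infty$. It is an algebra, because
$$[fg]\le\|f\|_\infty[g]+\|g\|_\infty[f].$$
It contains the smooth functions of compact support, and a Lipschitz function of an element of $B$ is again in $B$. Let $H$ be the ideal $B\cap L^2(m)$, with norm $\|f\|_\infty+\|f\|_2+[f]$.

For a complex measure $\mu$ of compact support, write $\sigma=|\mu|$ and
$$u(z)=\int\frac{d\sigma(\zeta)}{|\zeta-z|},\qquad \hat\mu(z)=\int\frac{d\mu(\zeta)}{\zeta-z}.$$
The potential $u$ is lower semi-continuous, is finite almost everywhere, and tends to zero at infinity. The Cauchy transform $\hat\mu$ is defined wherever $u$ is finite, and it vanishes almost everywhere only if $\mu=0$ [9; II.8]. The use of these two functions together is classical; see [2].

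In the next lemma we flatten their kernels where $u$ is large, in the spirit of the suppressed kernels of Nazarov, Treil and Volberg [16]. Fix $\lambda>0$, and let $E$ be the non-empty closed set $\{u\le\lambda\}$. Put
$$\delta(\zeta)=\operatorname{dist}(\zeta,E),\qquad \rho(\zeta,z)=\max\{|\zeta-z|,\delta(\zeta)\}.$$
If $\rho(\zeta,z)=0$ then $\zeta=z\in E$, and such a point carries no $\sigma$-mass. For $f\in L^\infty(\sigma)$ define
$$v(z)=\int\frac{d\sigma(\zeta)}{\rho(\zeta,z)},\qquad Tf(z)=\int\frac{\overline{\zeta-z}}{\rho(\zeta,z)^2}\,f(\zeta)\,d\mu(\zeta),$$
$$d(z,w)=|z-w|\int\frac{d\sigma(\zeta)}{\rho(\zeta,z)\rho(\zeta,w)}.$$

**Lemma 2.1** *(a) On $E$ we have $v=u$ and $Tf=\widehat{f\mu}$.*

*(b) Everywhere $v\le3\lambda$ and $|Tf|\le3\lambda\|f\|_\infty$. Off $E$ we have $v\ge\lambda/6$.*

*(c) For all $z,w$ we have $|v(z)-v(w)|\le d(z,w)$ and $|Tf(z)-Tf(w)|\le3\|f\|_\infty d(z,w)$.*

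*(d) $\displaystyle\iint d(z,w)^2|z-w|^{-3}\,dm(z)\,dm(w)\le C\lambda\|\mu\|$.*

*In particular, $v$ and $Tf$ belong to $B$.*

**Proof.** (a) If $z\in E$ then $\rho(\zeta,z)=|\zeta-z|$.

(b) Let $z^*$ be a point of $E$ nearest to $z$. Then
$$|\zeta-z^*|\le|\zeta-z|+\delta(z)\le2|\zeta-z|+\delta(\zeta)\le3\rho(\zeta,z).$$
Hence $v(z)\le3u(z^*)\le3\lambda$. Also $|Tf|\le\|f\|_\infty v$.

Now let $z\notin E$, and let $\Delta$ be the open disc with centre $z$ and radius $r=\delta(z)$. The mean of $w\mapsto1/|\zeta-w|$ over $\Delta$ is always at most $2/r$. It is at most $1/(|\zeta-z|-r)$ when $|\zeta-z|>2r$. So in every case it is at most
$$\frac6{|\zeta-z|+r}\le\frac6{\rho(\zeta,z)}.$$
Since $u>\lambda$ on $\Delta$, integration against $\sigma$ gives $\lambda\le6v(z)$.

(c) Fix $\zeta$, and write $a=\rho(\zeta,z)$ and $b=\rho(\zeta,w)$. We may suppose that $0<a\le b$. Since $b-a\le|z-w|$, we have $1/a-1/b\le|z-w|/(ab)$. Since $|\zeta-z|\le a$, we also have
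$$\left|\frac{\zeta-z}{a^2}-\frac{\zeta-w}{b^2}\right|\le\frac{|z-w|}{b^2}+\frac{(b-a)(b+a)}{ab^2}\le\frac{3|z-w|}{ab}.$$
Integrating these inequalities gives (c).

(d) Put $k_{\zeta,\xi}(z)=1/(\rho(\zeta,z)\rho(\xi,z))$. By Tonelli's theorem the integral in question equals
$$\iint\left(\iint\frac{k_{\zeta,\xi}(z)\,k_{\zeta,\xi}(w)}{|z-w|}\,dm(z)\,dm(w)\right)d\sigma(\zeta)\,d\sigma(\xi).$$
The Hardy–Littlewood–Sobolev inequality [17; V.1] bounds the inner integral by $C\|k_{\zeta,\xi}\|_{4/3}^2$.

Set $R=|\zeta-\xi|+\delta(\zeta)$ and $s=\min\{|\zeta-z|,|\xi-z|\}$. Both $\rho(\zeta,z)$ and $\rho(\xi,z)$ are at least $s$. The larger of them is at least $\max\{|\zeta-\xi|/2,\delta(\zeta)\}\ge R/3$. Using polar coordinates about $\zeta$ and about $\xi$, we obtain
$$\int k_{\zeta,\xi}^{4/3}\,dm\le4\pi\int_0^\infty\big(s\max\{s,R/3\}\big)^{-4/3}s\,ds=CR^{-2/3}.$$
The inner integral is therefore at most $C/R$. If $\zeta^*$ is a point of $E$ nearest to $\zeta$, then $R\ge|\xi-\zeta^*|$. Hence
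$$\int R^{-1}\,d\sigma(\xi)\le u(\zeta^*)\le\lambda$$
for every $\zeta$, and (d) follows. Q.E.D.

From now on, $A$ is either $R(K)$ or $A(K)$. For each $a\in K$, the ideal $(z-a)A$ is dense in $\{f\in A:f(a)=0\}$. For $R(K)$ this is clear. For $A(K)$ it holds because the functions which extend holomorphically near $a$ are dense in $A(K)$ [9; II.1.8].

**Lemma 2.2** *Suppose that $A\ne C(K)$. There are a non-negative $\chi\in H$ and a bounded linear map $S:A\to H$ with the following properties.*

*(a) The set $\Omega=\{\chi>0\}$ lies in $K$ and has positive area.*

*(b) $Sf=f$ on $\Omega$ for every $f\in A$.*

*(c) Every bounded sequence in $A$ has a subsequence $(f_n)$ such that $[Sf_n-Sf_k]\to0$ as $n,k\to\infty$.*

**Proof.** Take a non-zero measure $\mu$ on $K$ which annihilates $A$. Then $\hat\mu=0$ off $K$. If $a\in K$ and $u(a)<\infty$, the finite measure $(\zeta-a)^{-1}\mu$ annihilates $(\zeta-a)A$. It therefore annihilates $f-f(a)$ for each $f\in A$, so
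$$\widehat{f\mu}(a)=f(a)\hat\mu(a).\tag{4}$$

Choose $\lambda,c>0$ such that the set $\{u<\lambda/6,\ |\hat\mu|>c\}$ has positive area. With the notation of Lemma 2.1, put
$$\chi=\max\{\lambda/6-v,0\}\cdot\max\{|T1|-c,0\}.$$
Then $\chi\in B$. By Lemma 2.1(a) and (b), $\Omega$ is exactly the set just chosen, which lies in $E\cap K$. Thus $\chi\in H$, and (a) holds.

Let $\eta$ be a smooth function of compact support, equal to $1$ on $K$, and set
$$b=\eta\,\frac{\overline{T1}}{\max\{|T1|,c\}^2},\qquad Sf=b\,Tf.$$
The fraction is a Lipschitz function of $T1$, so $b\in H$. By Lemma 2.1, $S$ is bounded from $A$ to $H$. On $\Omega$ we have $b=1/\hat\mu$, so (4) gives (b).

For (c), suppose that $\|f_n\|\le1$, and pass to a subsequence which converges weak\* in $L^\infty(\sigma)$. For each $z$ the kernel of $T$ is $\sigma$-integrable, so $(Sf_n)$ converges pointwise. Furthermore,
$$|Sf_n(z)-Sf_n(w)|\le3\|b\|_\infty d(z,w)+3\lambda|b(z)-b(w)|.$$
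The right-hand side is square-integrable against $|z-w|^{-3}\,dm(z)\,dm(w)$, so (c) follows by dominated convergence. Q.E.D.

Let $W$ be the Hilbert space $\{f\in L^2(m):[f]<\infty\}$, and let $\mathcal F$ be the Fourier transform on $\mathbb R^2$. For $f\in L^2(m)$, Plancherel's theorem shows that $[f]^2$ is a constant multiple of $\int|\xi|\,|\mathcal Ff(\xi)|^2\,dm(\xi)$. Hence
$$\beta(f,g)=2\pi i\int\xi_1\,\mathcal Ff(-\xi)\,\mathcal Fg(\xi)\,dm(\xi)$$
is an antisymmetric bilinear form on $W$, with $|\beta(f,g)|\le C[f][g]$. If $\partial g/\partial x\in L^2(m)$, where $x=\operatorname{Re}z$, then
$$\beta(f,g)=\int f\,\frac{\partial g}{\partial x}\,dm.\tag{5}$$

**Lemma 2.3** *Let $f,g,h\in H$.*

*(a) $\beta(f,gh)=\beta(fg,h)+\beta(fh,g)$.*

*(b) If $fh=0$, then $\beta(f^2g,h)=0$.*

**Proof.** (a) Let $g_n,h_n$ be standard mollifications of $g,h$. They are uniformly bounded, and converge to $g,h$ in $W$. By (5), the identity holds for $f,g_n,h_n$. The sequences $(g_nh_n)$, $(fg_n)$ and $(fh_n)$ are bounded in $W$, and converge in $L^2(m)$ to $gh$, $fg$ and $fh$. They therefore converge weakly in $W$. In each term of the identity one argument converges weakly and the other in norm, so we may pass to the limit.

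(b) By antisymmetry and (a),
$$\beta(f^2g,h)=-\beta(h,f\cdot fg)=-\beta(hf,fg)-\beta(hfg,f)=0.$$
Q.E.D.

**Theorem 2.4** *Let $K$ be a compact plane set, and let $A$ be $R(K)$ or $A(K)$. If $A\ne C(K)$, then there is a non-zero compact derivation $D:A\to A^*$. Hence $A$ is weakly amenable if and only if $A=C(K)$.*

**Proof.** With $\chi$ and $S$ as in Lemma 2.2, define
$$D(f)(g)=\beta(\chi^2Sg,Sf)\qquad(f,g\in A).$$
There is a constant $M$ such that $|D(f)(g)|\le M[Sf]\,\|g\|$. Thus $D$ is bounded, and it is compact by Lemma 2.2(c).

Let $f_1,f_2,g\in A$. The function $S(f_1f_2)-(Sf_1)(Sf_2)$ vanishes on $\Omega$. Applying first Lemma 2.3(b) and then Lemma 2.3(a), we obtain
$$\begin{aligned}D(f_1f_2)(g)&=\beta\big(\chi^2Sg,(Sf_1)(Sf_2)\big)\\&=\beta\big(\chi^2(Sg)(Sf_1),Sf_2\big)+\beta\big(\chi^2(Sg)(Sf_2),Sf_1\big).\end{aligned}$$
Since $\chi^2(Sg)(Sf_j)=\chi^2S(f_jg)$, the last line equals $D(f_2)(f_1g)+D(f_1)(f_2g)$. So $D$ is a derivation.

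Finally, let $f$ be a rational function with poles off $K$. By Lemma 2.3(b), we may replace $Sf$ in the definition of $D$ by a smooth function of compact support which agrees with $f$ near $K$. Then (5) gives
$$D(f)(g)=\int_Kf'g\,\chi^2\,dm.$$
In particular $D(z)(1)=\int\chi^2\,dm>0$, so $D\ne0$. Q.E.D.

**Remarks.** (i) Theorem 2.4 applies to Wermer's set in [20]. For that set $f\mapsto f'(a)$ is unbounded on the rational functions at every point $a\in K$, and yet $\left|\int_Kf'g\,\chi^2\,dm\right|$ is bounded by a constant multiple of $\|f\|\,\|g\|$. The theorem also shows that the algebras $R(K)$ of [5], [11] and [12] fail to be weakly amenable simply because they are non-trivial.

(ii) The set in Theorem 1.5 cannot lie in $\mathbb C$, since the hull of a compact plane set which is not polynomially convex contains a disc. We do not know whether it can be taken in $\mathbb C^2$.

## References

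[1] BADE, W.G.; CURTIS, P.C.; DALES, H.G., Amenability and weak amenability for Beurling and Lipschitz algebras, *Proc. London Math. Soc.*, (3) 55 (1987) 359-377.

[2] BROWDER, A., *Introduction to Function Algebras*, W.A. Benjamin, New York, 1969.

[3] COLE, B., *One point parts and the peak point conjecture*, Ph.D. dissertation, Yale Univ., 1968.

[4] DALES, H.G.; FEINSTEIN, J.F., Banach function algebras with dense invertible group, *Proc. Amer. Math. Soc.*, 136 (2008) 1295-1304.

[5] FEINSTEIN, J.F., A counterexample to a conjecture of S. E. Morris, *Proc. Amer. Math. Soc.*, 132 (2004) 2389-2397.

[6] FEINSTEIN, J.F.; HEATH, M.J., Regularity and amenability conditions for uniform algebras, *Contemp. Math.*, 435 (2007) 159-169.

[7] FEINSTEIN, J.F.; MORLEY, S.; YANG, H., Swiss cheeses and their applications, arXiv:1412.6406.

[8] FEINSTEIN, J.F.; SOMERSET, D.W.B., A note on ideal spaces of Banach algebras, *Bull. London Math. Soc.*, 30 (1998) 611-617.

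[9] GAMELIN, T.W., *Uniform Algebras*, Prentice-Hall, New Jersey, 1969.

[10] GRAUERT, H.; REMMERT, R., Konvexität in der komplexen Analysis, *Comment. Math. Helv.*, 31 (1956) 152-183.

[11] HEATH, M.J., A note on a construction of J. F. Feinstein, *Studia Math.*, 169 (2005) 63-70.

[12] IZZO, A.J., A sharper Swiss cheese, arXiv:2211.14684.

[13] IZZO, A.J., A nontrivial uniform algebra Dirichlet on its maximal ideal space, arXiv:2403.19583.

[14] JARNICKI, M.; PFLUG, P., *Extension of Holomorphic Functions*, de Gruyter, Berlin, 2000.

[15] JÖRICKE, B., Envelopes of holomorphy and holomorphic discs, *Invent. Math.*, 178 (2009) 73-118.

[16] NAZAROV, F.; TREIL, S.; VOLBERG, A., The $Tb$-theorem on non-homogeneous spaces that proves a conjecture of Vitushkin, preprint.

[17] STEIN, E.M., *Singular Integrals and Differentiability Properties of Functions*, Princeton Univ. Press, Princeton, 1970.

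[18] STOLZENBERG, G., A hull with no analytic structure, *J. Math. Mech.*, 12 (1963) 103-111.

[19] WERMER, J., Dirichlet algebras, *Duke Math. J.*, 27 (1960) 373-381.

[20] WERMER, J., Bounded point derivations on certain Banach algebras, *J. Funct. Anal.*, 1 (1967) 28-36.
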